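# A counting proof of the Davis–Xiang theorem on amorphic association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Xiang constructed a 4-class amorphic association scheme of negative Latin square type on $\mathbb Z_4^2\times\mathbb Z_2^{4\ell-4}$. We prove their theorem by a change of sign and a double count. The proof uses no characters, no product construction and no quoted theorems, and it gives the intersection numbers of all fusions in one formula. The same argument covers the groups $\mathbb Z_4^{2k}\times\mathbb Z_2^{4\ell-4k}$ for all $0\le k\le\ell$.

## 1. Introduction

### The theorem

Let $K=\mathbb F_4=\{0,1,\alpha,\alpha^2\}$, and let $R=\mathbb Z_4[\xi]$ with $1+\xi+\xi^2=0$, so that $R/2R\cong K$. Lift each $u\in K$ to $\hat u\in R$ by sending $0,1,\alpha,\alpha^2$ to $0,1,\xi,\xi^2$. Every element of $R$ is uniquely of the form $\hat u+2\hat v$.

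Fix $\ell\ge2$ and put
$$V=K^{2\ell},\qquad G=R\times K^{2\ell-2}\cong\mathbb Z_4^2\times\mathbb Z_2^{4\ell-4}.$$
Define a bijection $F:V\to G$ and a quadratic form $Q:V\to K$ by
$$F(x)=(\hat x_1+2\hat x_2,\;x_3,\dots,x_{2\ell}),$$
$$Q(x)=\alpha x_1^2+x_1x_2+x_2^2+x_3x_4+\dots+x_{2\ell-1}x_{2\ell}.$$
Let $f=Q\circ F^{-1}$, $m=4^{\ell-1}$ and $n=4m$. We write $[E]$ for $1$ if the statement $E$ holds and $0$ otherwise. For $S\subseteq K$, put
$$D_S=\{g\in G\setminus\{0\}: f(g)\in S\},\qquad r_S=m|S|-[0\in S].$$

If $D=-D\subseteq G\setminus\{0\}$, the *Cayley graph* of $D$ joins two elements of $G$ when their difference lies in $D$. The set $D$ is a $(|G|,|D|,\lambda,\mu)$ *partial difference set* (PDS) if any two distinct vertices have $\lambda$ common neighbours when adjacent and $\mu$ otherwise. It has *negative Latin square type* if its parameters have the form
$$\bigl(n^2,\;r(n+1),\;r^2+3r-n,\;r^2+r\bigr).\tag{1}$$

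A colouring of the edges of a complete graph is an *association scheme* if every colour class is regular and, for all colours $i,j$, the number of vertices $w$ with $uw$ coloured $i$ and $vw$ coloured $j$ depends only on the colour of the edge $uv$. These counts are the *intersection numbers*. The scheme is *amorphic* if every way of merging colours (every *fusion*) again gives an association scheme.

**Theorem 1** (Davis and Xiang [4, Theorem 3.6 of the arXiv version]). *The four sets $D_{\{a\}}$, $a\in K$, are partial difference sets of negative Latin square type in $G$. Their Cayley graphs form a 4-class amorphic association scheme.*

In [4] these sets are called $\mathcal L_0\setminus\{0\}$, $\mathcal L_1$, $\mathcal L_\alpha$ and $\mathcal L_{\alpha^2}$.

### Previous proofs

The original proof evaluates character sums over $G$. It relies on the earlier paper [3] for $D_{\{0\}}$, on Brouwer's theorem on differences of quadrics [1], and on a result of Leep and Schueller [6]. It obtains amorphy from van Dam's theorem [10], which says that a decomposition of a complete graph into strongly regular graphs of negative Latin square type is an amorphic scheme.

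The simplest later route that I know uses product constructions, developed by Polhill [8, 9] and, through bent functions, by Chen and Polhill [2]. I follow the summary of Feng, He and Chen [5, §2.1]. One checks the level sets of binary forms in groups of order 16, applies a product theorem to get partial difference sets in the larger groups, and concludes amorphy from van Dam's theorem. This gives a larger family, with any number of factors $R$ and with both Latin and negative Latin square type [5, Theorem 2.2].

### What is new

The contribution is the proof. It has two main steps.

* **A change of sign removes the ring** (Lemma 2). An explicit bijection shows that the intersection numbers in $G$ equal those in the vector space $V$, before either is computed.
* **One double count finds these numbers** (Lemma 4). It amounts to counting the roots in $\mathbb F_4$ of a polynomial of degree at most two.

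The resulting formula covers all fusions at once. Character theory, the PDS verifications in order 16, the product theorem and van Dam's theorem are therefore all unnecessary. Section 2 contains the entire proof, and Section 3 recovers the larger family in the same way.

The symmetry $x_2\mapsto x_1+x_2$ of $Q$ used below is due to Davis and Xiang [3, 4], who use it to cancel terms in character sums. Lemma 3 is classical (see [7, Chapter 6]), and the numbers in Lemma 4 are those of the known scheme on $V$ [4, §2]. To my knowledge, the bijection in Lemma 2 and the resulting proof are new.

## 2. Proof of Theorem 1

**Lemma 2.** *We have $f(-g)=f(g)$ for all $g\in G$. For each $h\in V$ there is a bijection $\varphi:V\to G$ such that*
$$f(\varphi(x))=Q(x)\quad\text{and}\quad f(\varphi(x)+F(h))=Q(x+h)\qquad\text{for all }x\in V.$$

*Proof.* The map $u\mapsto2\hat u$ is additive, because $2z$ depends only on $z$ modulo $2R$. Since $-1=1+2$ in $R$, it follows that
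$$-F(x)=F(x_1,\;x_1+x_2,\;x_3,\dots,x_{2\ell}).$$
This substitution fixes $x_1$ and $x_2(x_1+x_2)$, and hence fixes $Q$. So $f(-g)=f(g)$. Because it fixes $x_1$, the map
$$\varphi(x)=\begin{cases}-F(x)&\text{if }x_1=h_1,\\ \phantom{-}F(x)&\text{if }x_1\ne h_1\end{cases}$$
is a bijection. It remains to show that
$$\varphi(x)+F(h)=\pm F(x+h).$$
The part $(2\hat x_2,x_3,\dots,x_{2\ell})$ of $F(x)$ is additive in $x$ and equal to its own negative, so only the term $\hat x_1$ matters. If $x_1=h_1$, then $-\hat x_1+\hat h_1=0=\widehat{x_1+h_1}$. If $x_1\ne h_1$, then
$$\hat x_1+\hat h_1=\pm\,\widehat{x_1+h_1}.$$
This is trivial when $x_1$ or $h_1$ is zero, and otherwise it is the relation $1+\xi+\xi^2=0$. ∎

**Lemma 3.** *For $d\in K$, the equation $Q(x)=d$ has $4m^2+m-4m[d=0]$ solutions.*

*Proof.* The form $\alpha x_1^2+x_1x_2+x_2^2$ vanishes only at $(0,0)$, since $t^2+t\in\{0,1\}$ for all $t\in K$. By scaling, it takes the three nonzero values equally often, so five times each. Hence there are $m(5-4[d=0])$ solutions with $x_3=x_5=\dots=x_{2\ell-1}=0$.

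For each of the other $16(m-1)$ choices of $x_1,x_2$ and $x_3,x_5,\dots,x_{2\ell-1}$, the form $Q$ is a nonconstant affine function of $x_4,x_6,\dots,x_{2\ell}$. Each such choice gives $m/4$ solutions. Adding the two contributions proves the lemma. ∎

**Lemma 4.** *Let $h\in V\setminus\{0\}$, $c=Q(h)$ and $a,b\in K$. The number $N_{ab}$ of $x\in V$ with $Q(x)=a$ and $Q(x+h)=b$ is*
$$N_{ab}=m^2+m\bigl([a=b]+[a=c]+[b=c]-4[a=b=c]-[a=0]-[b=0]\bigr).\tag{2}$$

*Proof.* For $t\in K$ we have $Q(x+th)=Q(x)+tB(x)+t^2c$, where
$$B(x)=\sum_{i=1}^{\ell}(x_{2i-1}h_{2i}+x_{2i}h_{2i-1})$$
is a nonzero linear form. Put $P(t)=a+(a+b+c)t+ct^2$. We count the pairs $(x,t)\in V\times K$ with
$$Q(x+th)=P(t).$$

For fixed $x$, this is the linear equation
$$\bigl(B(x)+a+b+c\bigr)\,t=Q(x)+a.$$
The coefficient of $t$ is nonzero for $\frac34|V|=12m^2$ vectors $x$, and each of them gives one solution. The coefficient and the right side both vanish exactly when $Q(x)=a$ and $Q(x+h)=b$, and then there are four solutions. The remaining vectors give none.

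For fixed $t$, Lemma 3 gives $4m^2+m-4m[P(t)=0]$ vectors $x$. Let $\rho$ be the number of $t\in K$ with $P(t)=0$. Comparing the two counts,
$$12m^2+4N_{ab}=16m^2+4m-4m\rho,\qquad\text{so}\qquad N_{ab}=m^2+m(1-\rho).$$

Now $P(0)=a$ and $P(1)=b$. For $t\in\{\alpha,\alpha^2\}$ we have $t^2+t=1$, so $P(t)=0$ means $a+(a+b)t=c$. If $a=b$, the left side is $a$ for both values of $t$. If $a\ne b$, it runs through the two elements of $K\setminus\{a,b\}$. Therefore
$$\rho=[a=0]+[b=0]+2[a=b=c]+[a,b,c\text{ are distinct}].$$
This gives (2), because
$$1-2[a=b=c]-[a,b,c\text{ are distinct}]=[a=b]+[a=c]+[b=c]-4[a=b=c].$$
Indeed, both sides are $-1$, $1$ or $0$ according as $\{a,b,c\}$ has one, two or three elements. ∎

*Proof of Theorem 1.* By Lemma 2, $D_S=-D_S$. By Lemma 3, $|D_S|=r_S(n+1)$, which is positive when $S\neq\emptyset$.

Let $S,T\subseteq K$ and $g=F(h)\ne0$. Put $\sigma=[g\in D_S]$, $\tau=[g\in D_T]$, and
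$$p_{ST}(g)=\#\{z\in D_S: z+g\in D_T\}.$$
If $u-v=g$, this is the number of $w\in G$ with $w-u\in D_S$ and $w-v\in D_T$.

By Lemma 2, exactly $N_{ab}$ elements $z\in G$ satisfy $f(z)=a$ and $f(z+g)=b$. Sum (2) over $a\in S$ and $b\in T$, and discard $z=0$ and $z=-g$ where they were counted:
$$
\begin{aligned}
p_{ST}(g)={}&m^2|S||T|+m\bigl(|S\cap T|+\sigma|T|+\tau|S|-4\sigma\tau-[0\in S]|T|-[0\in T]|S|\bigr)\\
&-\tau[0\in S]-\sigma[0\in T].
\end{aligned}
$$
By the definition of $r_S$, this says
$$\boxed{\,p_{ST}(g)=r_Sr_T+r_{S\cap T}+\sigma r_T+\tau r_S-n\sigma\tau.\,}\tag{3}$$

Taking $T=S$ gives $r_S^2+3r_S-n$ for $g\in D_S$ and $r_S^2+r_S$ for $g\notin D_S$. So $D_S$ is a PDS with parameters (1), where $r=r_S$.

Now let $S$ and $T$ range over the blocks of any partition of $K$. By (3), $p_{ST}(g)$ depends on $g$ only through the block containing $f(g)$. Hence every partition of $K$ gives an association scheme. The partition into singletons gives the 4-class scheme, and the other partitions give all its fusions. ∎

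## 3. Extensions

Nothing in this section is needed for Theorem 1.

### Any number of ring factors, and both types

Let $\ell\ge 2$ and $0\le k\le\ell$. Take $G=R^k\times K^{2\ell-2k}$, and let $F:V\to G$ replace each of the first $k$ pairs $(x_{2i-1},x_{2i})$ by $\hat x_{2i-1}+2\hat x_{2i}$. Let
$$Q(x)=\sum_{i=1}^{\ell}\bigl(\beta_ix_{2i-1}^2+x_{2i-1}x_{2i}+\gamma_ix_{2i}^2\bigr),\qquad \beta_i,\gamma_i\in K,\quad\gamma_1=\dots=\gamma_k=1.$$
Put $\varepsilon_i=-1$ if the $i$th summand vanishes only at $(0,0)$, and $\varepsilon_i=1$ otherwise. Set
$$\varepsilon=\varepsilon_1\cdots\varepsilon_\ell,\qquad m=-\varepsilon\,4^{\ell-1},\qquad n=4m.$$
Define $f$, $D_S$ and $r_S$ as before. When $\varepsilon=1$ and $S\ne\emptyset$, both $n$ and $r=r_S$ are negative. Then (1) is the *Latin square type* parameter set
$$\bigl(n^2,\;|r|(|n|-1),\;r^2-3|r|+|n|,\;r^2-|r|\bigr).$$

**Theorem 5** (cf. [5, Theorem 2.2]). *Formula (3) holds in this setting. The four sets $D_{\{a\}}$ give an amorphic association scheme on $\mathbb Z_4^{2k}\times\mathbb Z_2^{4\ell-4k}$. They have negative Latin square type if $\varepsilon=-1$ and Latin square type if $\varepsilon=1$.*

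*Proof.* Since $\gamma_i=1$ for $i\le k$, negating any one $R$-coordinate leaves $f$ unchanged. Obtain $\varphi(x)$ from $F(x)$ by negating the $i$th $R$-coordinate exactly when $x_{2i-1}=h_{2i-1}$. As in Lemma 2, $\varphi$ is a bijection, and $\varphi(x)+F(h)$ agrees with $F(x+h)$ up to a sign in each $R$-coordinate. So Lemma 2 holds.

A summand of $Q$ with $\varepsilon_i=-1$ takes the values $0,1,\alpha,\alpha^2$ with frequencies $1,5,5,5$. A summand with $\varepsilon_i=1$ is a product of two linear forms. These are independent because the mixed coefficient is nonzero, so the frequencies are $7,3,3,3$. In both cases the value $d$ has frequency $4+\varepsilon_i\theta(d)$, where $\theta(d)=4[d=0]-1$. We have
$$\sum_{e\in K}\theta(e)=0,\qquad\sum_{e\in K}\theta(e)\theta(d+e)=4\theta(d).$$
Adding the summands one at a time, we find that $Q$ takes the value $d$ with frequency
$$4^{2\ell-1}+\varepsilon4^{\ell-1}\theta(d)=4m^2+m-4m[d=0].$$
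So Lemma 3 holds. The linear form $B$ is unchanged, and the rest of Section 2 applies word for word. ∎

Both types occur for every $k$. Take all $\gamma_i=1$ and $\beta_2=\dots=\beta_\ell=0$. Then $\beta_1=\alpha$ gives $\varepsilon=-1$, and $\beta_1=0$ gives $\varepsilon=1$.

### The lift does not depend on the quadratic form

Return to the group $G$ and the map $F$ of Section 1, and let $\iota(x)=(x_1,x_1+x_2,x_3,\dots,x_{2\ell})$. The proof of Lemma 2 uses no property of $Q$ except $Q\circ\iota=Q$. This has the following consequence.

**Proposition 6.** *The map $X\mapsto F(X)$ is a parameter-preserving bijection from the $\iota$-invariant partial difference sets in $V\cong\mathbb Z_2^{4\ell}$ onto the partial difference sets $D=-D$ in $G\cong\mathbb Z_4^2\times\mathbb Z_2^{4\ell-4}$.*

*Proof.* We have $F(0)=0$ and $F(\iota x)=-F(x)$, so $X$ is $\iota$-invariant exactly when $F(X)=-F(X)$. For such $X$ and any $h\in V$, the bijection $\varphi$ of Lemma 2 satisfies $\varphi(x)=\pm F(x)$ and $\varphi(x)+F(h)=\pm F(x+h)$. It therefore maps $\{x\in X:x+h\in X\}$ onto $\{z\in F(X):z+F(h)\in F(X)\}$. ∎
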